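\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}\newcommand{\cV}{\mathcal V}
\newcommand{\sm}{\mathrm{sm}}\newcommand{\tw}{\widetilde\omega}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Res}{Res}
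\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\title{Constant Cycle Fano Surfaces of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang showed that, for a smooth cubic fourfold $X$, only finitely many Fano surfaces of hyperplane sections are constant cycle surfaces of a given order on $F(X)$. We remove the restriction on the order. The total number is finite unless the transcendental Hodge structure of $X$ comes from a product of two elliptic curves, or has rank at most ten and multiplication by an imaginary quadratic field. The ranks in which it can be infinite are exactly $2,3,4,6,8,10$. In rank at least five, there are infinitely many smooth constant cycle Fano surfaces if and only if $X$ has an equation $g(x_0,\dots,x_3)+x_4^3+x_5^3$.
\end{abstract}

\maketitle
\tableofcontents

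\section{Introduction}

A subvariety of a projective hyperk\"ahler manifold is a constant cycle subvariety if all its points have the same class in the Chow group of the manifold. Those of half dimension are countable in number \cite{Vo}. They resemble torsion points of abelian varieties, and this paper concerns the corresponding Manin--Mumford problem.

\subsection{Background and motivation}
Huybrechts \cite{Huy} defined the order of a constant cycle curve on a K3 surface. He proved that a linear system contains finitely many such curves of each order, although it may contain infinitely many in total.

Now let $X\subset\PP^5$ be a smooth complex cubic fourfold with Fano variety of lines $F(X)$. Each hyperplane section $Y\subset X$ gives a Lagrangian surface $F(Y)\subset F(X)$, its \emph{Fano surface}, which is smooth exactly when $Y$ is.

\begin{thm}[{Huang \cite[Thm.~1.3]{Hua}}]\label{huang}
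For each $N$, only finitely many Fano surfaces are constant cycle surfaces of order $N$ on $F(X)$.
\end{thm}

Whether the orders can be unbounded is left open in \cite[Sec.~1.3]{Hua}.

\begin{quest}
For which $X$ is the set of all constant cycle Fano surfaces finite?
\end{quest}

\subsection{Main results}
Let $T\subset H^4(X,\Q(2))$ be the orthogonal complement of the algebraic classes, and put $r=\dim T=23-\rk\CH^2(X)$. Thus $2\le r\le22$.

\begin{thm}\label{A}
Let $X$ be a smooth cubic fourfold. Then $F(X)$ contains only finitely many constant cycle Fano surfaces, of all orders together, unless
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r\le10$ and $\End_{\rm Hdg}(T)$ contains an imaginary quadratic field, or
\item $T$ embeds in $H^1(E)\otimes H^1(E')(1)$ for two elliptic curves $E,E'$.
\end{enumerate}
The values of $r$ for which some $X$ has infinitely many are exactly $2,3,4,6,8,10$.
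\end{thm}

In particular, finiteness holds whenever $\rk\CH^2(X)\le12$, and this bound is optimal. No genericity is assumed: $X$ may be defined over a number field and may have complex multiplication. The second theorem identifies the exceptions by their equations.

\begin{thm}\label{B}
Suppose that $r\ge5$. The following are equivalent:
\begin{enumerate}
\item $F(X)$ contains infinitely many smooth constant cycle Fano surfaces;
\item $X$ is isomorphic to a cubic $g(x_0,x_1,x_2,x_3)+x_4^3+x_5^3=0$.
\end{enumerate}
If $r\ne6,8$, the word ``smooth'' may be deleted from \textup{(i)}.
\end{thm}

The proofs have an arithmetic part and a geometric part. The arithmetic part follows the method of Pila--Zannier and Masser--Zannier \cite{PZ,MaZ}. We bound the height of constant cycle sections, and show that their Galois orbits grow like a power of the order of their Abel--Jacobi class. The height bound is modelled on the one of Gao--Zhang \cite{GZ} for Gross--Schoen cycles. Point counting and the Ax--Schanuel theorem then produce a family of sections along which the periods are linear functions on an abelian variety.

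The geometric part studies such families. A degree computation shows that the abelian variety has only elliptic factors, which leads to Theorem~\ref{A}. For Theorem~\ref{B} we show that a linear family of smooth sections can acquire only quasi-homogeneous singularities. When $r\ge5$ these must have at least two moduli of weight one, and this forces the singular members to be cones.

\subsection{Further remarks}
Theorem~\ref{B} fails for each of $r=2,3,4$; see Section~\ref{examples}. For $r=2$, the cubics with infinitely many constant cycle Fano surfaces are dense in a six-dimensional family.

Conditions (a) and (b) are necessary for infiniteness, and we do not claim that they are sufficient. We have not determined the exceptional equations when $r\le4$. For $r=6,8$ we have not decided whether singular Fano surfaces yield exceptions other than those of Theorem~\ref{B}.

\medskip\noindent\textbf{Structure of this paper.}
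Section~\ref{periods} introduces the periods of a hyperplane section. Section~\ref{geometry} contains the geometric part. Section~\ref{finite} contains the arithmetic part and the proofs of the finiteness statements. Section~\ref{examples} gives the examples which show that they are sharp.

\medskip\noindent\textbf{Convention.}
We write $X=\{\Phi=0\}\subset\PP(V)$ and also regard $\Phi$ as a trilinear form. A point $b\in\PP:=|\mathcal O_X(1)|$ gives a hyperplane $\cK_b\subset V$ and a section $Y_b$, which has isolated singularities. Put $\cL=V/\cK$, so that tangent vectors to $\PP$ are linear forms $\cK_b\to\cL_b$. The cohomology of $X$ and of its sections has coefficients in $\Q(2)$.

\section{Periods of hyperplane sections}\label{periods}

\subsection{The normal function}
The Hodge structure $T$ is irreducible of weight zero. Fix a generator $\omega$ of $T^{1,-1}$. Then
\begin{equation}\label{irr}
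\text{a $\Q$-linear map on $T$ whose complexification kills $\omega$ is zero.}
\end{equation}
The Fano correspondence identifies $T$ with the transcendental part of $H^2(F(X),\Q(1))$, and $\omega$ with a symplectic form $\sigma$.

\begin{lem}\label{basic}
Let $Y$ be a hyperplane section and put $H(Y)=H^3(Y)/W_{-2}$.
\begin{enumerate}
\item $T$ restricts to zero on $Y$, and hence on $F(Y)$.
\item $H(Y)$ is the image of $H^3(Y)\simeq H_3(Y^\sm)$ in $H^3(Y^\sm)$. It has type $\{(-1,0),(0,-1)\}$ and is polarized by the intersection form. Its dimension is at most $10$, with equality only if $Y$ is smooth.
\item The spectral numbers $\nu_1\le\nu_2\le\cdots$ of a singular point of $Y$, normalized to be symmetric about $2$, satisfy $\nu_1\ge4/3$ and $\nu_2\ge5/3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A resolution of $Y$ is rationally connected, so its $H^4$ consists of Hodge classes. Thus $T$ maps to zero in $\mathrm{Gr}^W_0H^4(Y)$, and by strictness in $H^4(Y)$.

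(ii) For isolated singularities, both groups are the intersection cohomology $IH^3(Y)$. Moreover $H^3(Y)$ injects into the limit cohomology of nearby smooth sections. This gives $F^1H^3(Y)=0$, the Hodge type and the bound. If $Y$ is singular, nearby one-nodal sections give nontrivial local monodromy, so the injection is not onto.

(iii) Put a smooth hyperplane section of $Y$ at infinity. The local equation becomes $f_2+f_3$, with $f_3$ a nonsingular cubic form. So the singularity occurs in a deformation of that of $f_3$, whose spectrum begins with $4/3,5/3$. Apply semicontinuity of the spectrum \cite{St}.
\end{proof}

Let $M(Y)$ be the preimage of $T$ in $H^4(X,Y)$, taken modulo $W_{-2}$. It is an extension
\[
0\to H(Y)\to M(Y)\to T\to0 .
\]
The two weights are adjacent, so there is a unique real splitting $s_\R$ which preserves the Hodge filtration. The class $s_\R(\omega)$ is the image of the unique lift $\tw\in F^1H^4(X,Y)$ of $\omega$.

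A \emph{family} will mean an unramified morphism $B\to\PP$ from a smooth irreducible variety of positive dimension, over which the groups $H^4(X,Y_b)$ form an admissible variation of mixed Hodge structure. We freely shrink $B$ and pass to finite \'etale covers. For a local flat rational splitting $s$ of $M$, set
\[
\beta=s_\R-s\in\Hom(T,H)_\R,\qquad \phi=\beta(\omega)\in H_\C .
\]
So $\beta$ gives the real coordinates of the normal function defined by $M$. It is real analytic, and $\phi$ is holomorphic.

\begin{lem}\label{curves}
After shrinking $B$ and passing to a cover, there is a smooth projective family of curves $C_b\to F(Y_b)$ such that:
\begin{enumerate}
\item The Fano correspondence embeds $H(Y_b)$ in $H^1(C_b)(1)$ and $M(Y_b)$ in $H^2(F(X),C_b)(1)$.
\item $d\phi$ is injective at every point.
\item There is a family of homologically trivial cycles $Z_b\in\CH^3(X\times C_b)$, pulled back from a cycle on $X\times F(X)$ with class in $T\otimes T$, whose Abel--Jacobi class is a fixed nonzero multiple of $\beta(b)$. If $F(Y_b)$ is a constant cycle surface, then $Z_b$ is torsion and $\beta(b)$ is rational.
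\end{enumerate}
\end{lem}

\begin{proof}
Choose, in a family, a resolution $S_b$ of a component of $F(Y_b)$ whose lines cover $Y_b$, and a smooth ample curve $C_b\subset S_b$.

(i) The space $H(Y_b)$ injects into the cohomology $H^3(S_b)\oplus hH^1(S_b)$ of the universal line, where $h$ is the hyperplane class. Since $H^5(Y_b)=0$, its image is killed by $h$ and so meets $H^3(S_b)$ trivially. Hence it injects into $H^1(S_b)\subset H^1(C_b)$.

(ii) Up to additive constants, the periods of $\phi$ are the integrals of $\sigma$ over chains with boundary on $C_b$. So $d\phi(v)$ is the class of $\sigma(n_v,\cdot)|_{C_b}$, where $n_v$ is the normal field along $S_b$ induced by $v$; compare \cite{DM}. If $v\ne0$ then $n_v\ne0$, because the lines of $S_b$ span the hyperplane. As $S_b$ is Lagrangian, $\sigma(n_v,\cdot)$ is a nonzero holomorphic $1$-form on $S_b$. It remains nonzero on $C_b$.

(iii) Subtract product cycles from the diagonal of $X$ to obtain a correspondence inducing the projection onto $T$. Apply it to the incidence correspondence and clear denominators. The universal line over $C_b$ lies in $Y_b\times C_b$, so the description of the Abel--Jacobi map by relative cohomology identifies the class of $Z_b$ with a multiple of the push-out of $M(Y_b)$.

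If $C_b$ is a constant cycle curve, a multiple of the universal line is a sum of a multiple of $h^3\times C_b$ and of products of surfaces with points. This is the Bloch--Srinivas argument of \cite[Cor.~3.4]{Hua}. Our correspondence kills these terms, since $\CH^2(X)$ injects into cohomology.
\end{proof}

\subsection{Limits and residues}
Consider a disc $b(t)$ in $\PP$, and write $Y_t$ for $Y_{b(t)}$. We replace $t$ by a root whenever convenient, so that monodromy is unipotent. The specialization map $\spe\colon H^4(X,Y_0)\to H^4(X,Y_t)$ is a morphism to the limit mixed Hodge structure, and its image is monodromy invariant. Since $F^1$ is a line, in a flat frame over a sector we have
\begin{equation}\label{cont}
\tw(t)\longrightarrow\spe\tw(0)\qquad(t\to0).
\end{equation}
This also holds if $X$ varies with $t$.

Let $\Omega$ be the standard twisted volume form on projective space. A top degree form vanishes on a hyperplane, so Griffiths' residues define relative classes. For smooth $Y$ we obtain $\tw=\Res\Omega/\Phi^2$. Likewise, if $\alpha\in T^{0,0}$ is the residue of $P\Omega/\Phi^3$ for a cubic $P$, the same form defines a lift $\widetilde\alpha\in F^0H^4(X,Y)$.

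The periods of these classes are integrals over tubes. For a relative cycle with boundary in $Y_{b_0}^\sm$, the integral is holomorphic in $b$ near $b_0$. By \eqref{cont}, it computes the period of $\tw$ for singular $Y_b$ as well. Differentiating with respect to the hyperplane, and absorbing a constant in $\Omega$, gives
\begin{equation}\label{residue}
d\phi(v)=\omega_v\quad\text{in }H^3(Y_b^\sm),\qquad\text{where }\ \omega_l:=\Res\frac{l\,\Omega}{(\Phi|_{\cK_b})^2}\ \text{ for }l\in T_b\PP .
\end{equation}
For smooth $Y_b$, the map $l\mapsto\omega_l$ is an isomorphism onto $F^0H^3(Y_b)$.

\begin{lem}\label{norm}
Fix a metric on $\PP$. There is $c>0$ such that the Hodge norm satisfies $\|\omega_l\|\ge c|l|$ for all smooth $Y_b$ and all $l\in T_b\PP$.
\end{lem}

\begin{proof}
Up to a constant, $\|\omega_l\|$ is the $L^2$-norm of $\sigma(n_l,\cdot)$ on $F(Y_b)$. Since $F(Y_b)$ is Lagrangian and $F(X)$ is compact, the pointwise norm of this form is uniformly comparable to $|n_l|$. The surface $F(Y_b)$ is the zero locus of a section of the dual tautological bundle, and these sections have uniformly bounded derivative. So, at a line $\ell$, the norm of $l|_\ell$ is $O(|n_l|)$. Finally, the integral of $|l|_\ell|^2$ over the cycle $F(Y_b)$ is a positive continuous function on the unit sphere bundle of $\PP$.
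\end{proof}

\subsection{Vanishing periods}
Let $p$ be a singular point of $Y_{b_0}$ with Milnor number $\mu$. Dehomogenize $\Phi$ and take local coordinates $(x_1,\dots,x_4,\Phi)$ on $\PP^5$ at $p$. A nearby hyperplane is a graph $\Phi=f_b(x)$, so that locally $Y_b=\{f_b=0\}$.

For smooth $Y_b$, restriction to a Milnor ball maps $H^4(X,Y_b)$ to the third cohomology of the Milnor fibre. We write this map as $\gamma\mapsto\gamma|_p$. It kills the image of $H^4(X,Y_{b_0})$.

On the base of the miniversal unfolding $f$ of $f_{b_0}$, constant term included, let $G_1$ be the Brieskorn lattice of classes $[g\,dx/f]$. Let $G_2$ be the module of forms $g\,dx/f^2$ modulo differentials of relative $3$-forms with a simple pole.

\begin{lem}\label{local}
\begin{enumerate}
\item $G_1$ and $G_2$ are free of rank $\mu$. Off the discriminant, both equal the cohomology bundle of the Milnor fibres.
\item $\tw|_p=[\varepsilon\,dx/f_b]$ for a unit $\varepsilon(x,b)$. This class is nonzero for all smooth $Y_b$ near $Y_{b_0}$. The same holds if $X$ varies.
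\item $\widetilde\alpha|_p$ and $\omega_l|_p$ are sections of $G_2$ which are holomorphic in $b$ near $b_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $G_1$ see \cite[Ch.~8]{Lo}. Let $c$ be the constant term of the unfolding and $u'$ the other parameters. In the Gauss--Manin system, $\partial_c\colon G_1\to G_2$ is a bijection which is linear in $u'$. Also $G_2/G_1$ is the structure sheaf of the critical locus. Hence $G_2$ is coherent and $u'$ is a regular sequence on it. A $c$-torsion element of $G_2/(u')$ would come from a nonzero flat section in $G_1/(u')$. There is none, because periods of $G_1$ tend to zero when $\nu_1>1$ \cite{AGV}. So $G_2$ has maximal depth and is free.

(ii), (iii) Expand the numerator of $g\,dx\,d\Phi/\Phi^{j+1}$ as $\sum g_i(x)\Phi^i$. Find a primitive by integrating in $\Phi$. For the term $i=j$, write $g_j\,dx=d\eta$ and use $\eta\wedge d\Phi/\Phi$. The restriction of this primitive to the graph represents the local class, and it has a pole of order at most $j$ along $f_b=0$. This proves (iii). For $j=1$ its numerator is a unit, since $g_0(p)\ne0$ and $df_{b_0}(p)=0$. Such a form is nonzero in the fibre of $G_1$ at the origin, hence in all nearby fibres.
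\end{proof}

\section{Abelian families of Fano surfaces}\label{geometry}

\begin{defn}
A family $B$ is \emph{abelian} if there are a constant subvariation $U\subset\Hom(T,H)$, an abelian variety $J$ with $H_1(J,\Q)=U$, and an \'etale morphism $a\colon B\to J$, such that $d\beta=da$ as $1$-forms with values in $U_\R$. We write $H_0\subset H$ for the image of $U\otimes T$. It is a constant subvariation.
\end{defn}

Let $\overline B$ be the normalization, in the function field of $B$, of the closure of its image in $\PP$. The map $a$ extends to the smooth locus of $\overline B$. Locally $s_\R$ is the sum of a flat splitting and a lift of $a$, so $s_\R$ has a limit at every smooth boundary point.

\begin{lem}\label{limit}
Let $b(t)$ be a disc in the smooth locus of $\overline B$, lying in $B$ for $t\ne0$. Then the flat splitting $s_0=\lim_{t\to0}s_\R(t)$ takes values in the real span of the image of $H^4(X,Y_0)$.
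\end{lem}

\begin{proof}
Let $M_0\subset M$ be that image and let $N$ be the logarithm of monodromy. The splitting $s_0=s_\R(t)-(a(t)-a(0))$ is single valued. So it lands in $\ker N$, and it preserves the limit Hodge filtration. Since $M_0$ maps onto $T$, the space $\ker N/M_0$ is a quotient of $\ker N\cap H$ and has negative weights. A real map from $T$ to such a mixed Hodge structure which preserves $F$ is zero.
\end{proof}

\subsection{Reduction to curves}

\begin{prop}\label{elliptic}
Every abelian family contains an abelian family of dimension one.
\end{prop}

\begin{proof}
Restricting to the preimage of a translate of a simple abelian subvariety, we may assume that $J$ is simple. Suppose that $n=\dim B\ge2$.

\emph{Step 1: $H_0$ does not degenerate in codimension one.}
Let $D$ be a boundary divisor of $\overline B$. Near a general point of $D$, the image $I$ of $H^3(Y_{b_0})\to H(Y_b)$ does not depend on $b_0\in D$. By Lemma~\ref{limit}, the differences of nearby values of $a|_D$ lie in the real span of $U\cap\Hom(T,I)$.

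The map $a|_D$ is not constant. Otherwise $\spe\tw(b_0)$ would be constant along $D$, by \eqref{cont}. But the composite
\[
H^3(Y_{b_0})\to H(Y_b)\subset H^3(Y_b^\sm)\to H^3(Y_{b_0}^\sm)
\]
is injective on $H(Y_{b_0})$. So the function $\phi$ of the family $D$ would be constant, contrary to Lemma~\ref{curves}(ii).

As $J$ is simple, the differences of points of $a(D)$ generate $J$. Thus $U\subset\Hom(T,I)$, that is, $H_0\subset I$.

\emph{Step 2: a degree inequality.}
Let $\Gamma\subset\overline B$ be a general complete intersection curve, or a finite cover of one, and put $d=\deg\cL|_\Gamma>0$. Let $\Lambda_B\subset\cK|_\Gamma$ be the subbundle which generically is the common kernel of the forms in $T_bB$. It has rank $5-n\le3$. Call a subbundle $\Lambda\subset\Lambda_B$ \emph{good} if, at a general point, $\omega_l\in H(Y_b)_\C$ for every $l$ vanishing on $\Lambda$. By \eqref{residue}, $\Lambda_B$ is good.

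If $\Lambda$ is good, each $\gamma\in H_0$ defines a rational section $l\mapsto\langle\gamma,\omega_l\rangle$ of $(\cK/\Lambda)\otimes\cL^{-1}$. This section is regular. Indeed, by Step 1, near any point $b_0\in\Gamma$ it is the period of $\omega_l$ on a cycle in $Y_{b_0}^\sm$. Since $d\phi$ embeds $T_bB$ in $H_{0,\C}$, these sections generate a subsheaf of rank at least $n$. So $\cL^{\oplus n}$ injects into $\cK/\Lambda\subset V/\Lambda$. The bundle $V/\Lambda$ is globally generated and has quotient $\cL$. Hence
\begin{equation}\label{degree}
-\deg\Lambda\ge2d,\qquad\text{and}\qquad-\deg\Lambda\ge3d\ \text{ if }\rk\Lambda=3 .
\end{equation}

\emph{Step 3: a good subbundle violating \eqref{degree}.}
After passing to a cover, each singular point $p$ of the general $Y_b$ defines a line subbundle of $\cK|_\Gamma$. The Gauss map identifies $p^{\otimes2}$ with $\cL^{-1}$, so $\deg p=-d/2$. Let $R_p\supset p$ be the generic kernel of the quadratic form $\Phi(p,\cdot,\cdot)$ on $\cK$. Differentiating the equation $\Phi(p,p,\cdot)$ of the hyperplane shows that every $v\in T_bB$ vanishes on $R_p$. Thus $R_p\subset\Lambda_B$.

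The form is generically nondegenerate on $\cK/R_p$ and has values in $p^{-1}$. Its discriminant gives $2\deg(\cK/R_p)\le(5-\rk R_p)d/2$. Therefore $-\deg R_p\le7d/4$ if $\rk R_p\ge2$. If $\rk R_p=3$, then $R_p=\Lambda_B$ violates \eqref{degree}.

So all singular points are of type $A_j$. They form a locally trivial family over an open part of $B$. Hence the forms in $T_bB$ vanish on the singular scheme of $Y_b$. This scheme is therefore finite, planar and cut out by quadrics, so $\sum j\le4$.

For quasi-homogeneous $f$, the class of $g\,dx/f^2$ on the link depends only on the part of this form of weight zero. Consequently $\omega_l$ always vanishes on the link of an $A_2$ or $A_4$ point. It vanishes on the link of an $A_1$ or $A_3$ point $p$ if $l|_{R_p}=0$. A class vanishing on all links lies in $H(Y_b)$. So the saturation $\Lambda$ of the sum of the $R_p$, over the points of type $A_1$ and $A_3$, is good.

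If there is no $A_3$ point, $\Lambda$ is generically spanned by at most three nodes, and $-\deg\Lambda\le3d/2$. This includes the smooth case, where $\Lambda=0$. If $p$ has type $A_3$, then either $\Lambda=R_p$, or $\Lambda$ has rank three and $-\deg\Lambda\le7d/4+d/2$. Each case contradicts \eqref{degree}.
\end{proof}

\subsection{The Hodge structure}

\begin{prop}\label{hodge}
Let $B$ be an abelian family of dimension one and let $u$ span $U^{-1,0}$. Then \textup{(a)} or \textup{(b)} of Theorem~\ref{A} holds. If $r\ge5$, then $H_0$ is irreducible of dimension $r$, and $u(T^{0,0})\subset H_0^{-1,0}$ has dimension $r/2-1\ge2$.
\end{prop}

\begin{proof}
Suppose first that $J$ has no complex multiplication. Embed $T$ in $\Hom(U,H_1)$ for an irreducible factor $H_1$ of $H_0$. By \cite[Prop.~3.8]{MoZ}, either $H_1\simeq U$, or the Hodge group of $U\oplus H_1$ is the product of the two Hodge groups. In the second case $\Hom(U,H_1)$ is irreducible, so it equals $T$, and $h^{1,-1}(T)=1$ gives $\dim H_1=2$. In both cases (b) holds.

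Now let $K=\End(U)$ be imaginary quadratic. The Hodge structure $T\otimes U=(T\otimes K)\otimes_KU$ has a component of type $(1,-2)$, and its quotient $H_0$ has none. So it is not isotypic, and $T\otimes K$ is reducible over $K$. Since $\End(T)$ is a field \cite{Za}, it must contain $K$.

Then $T\otimes U$ is the sum of two $K$-irreducible pieces of dimension $r$. One of them has level one and surjects onto $H_0$; it is van Geemen's half twist \cite{vG}. On its $(-1,0)$-part $K$ acts with multiplicities $(r/2-1,1)$, and the first eigenspace lies in $T^{0,0}\otimes u$. If this piece were reducible over $\Q$, it would have the form $H'\otimes K$ and the multiplicities would be equal. So for $r\ge5$ it is irreducible and equals $H_0$. In particular $r\le10$.
\end{proof}

\subsection{Singular members}
For the rest of this section, $r\ge5$ and $B$ is a one-dimensional abelian family of \emph{smooth} sections.

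\begin{prop}\label{cones}
Every singular section parametrized by $\overline B$ is a cone.
\end{prop}

\begin{proof}
Let $Y_0=Y_{b_0}$ be singular. Choose a local parameter $t$ at $b_0$ such that the linear coordinate $z=a(t)-a(0)$ on $J$ is a power of $t$. With $s_0$ as in Lemma~\ref{limit}, we have $s_\R=s_0+zu+\bar z\bar u$. Put $\theta=u(\omega)$, a flat section of type $(0,-1)$. Then $d\phi/dz=\theta$ has constant Hodge norm, so Lemma~\ref{norm} gives
\begin{equation}\label{Oz}
b(t)=b_0+O(z).
\end{equation}
Moreover, at every singular point $p$ of $Y_0$,
\begin{equation}\label{linear}
[\varepsilon\,dx/f_t]=\tw|_p=z\,\theta|_p .
\end{equation}

\emph{Step 1: the singularity is quasi-homogeneous.}
Let $D=z\,\partial_z$, a constant multiple of $t\,\partial_t$. By \eqref{linear}, the operator $\nabla_D-1$ kills $\tw|_p$. Since $G_2$ is free, the form
\[
\bigl((D\varepsilon-\varepsilon)f_t-\varepsilon\,Df_t\bigr)\,dx/f_t^2
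\]
is zero in the pull-back of $G_2$ to the disc. So it is the differential of a form with a simple pole, and $Df_t\in(f_t,\partial_xf_t)$ in $\C\{x,t\}$. Write $Df_t\equiv gf_t$ modulo $(\partial_xf_t)$, and put $\kappa=g(p,0)$.

Evaluate this relation along the critical points of $f_t$. The critical values are nonzero for $t\neq0$ and tend to zero. It follows that all of them have exact order $z^\kappa$, and that $\kappa>0$. In particular $f_0\in(\partial_xf_0)$. By Saito's theorem \cite{Sa}, $f_0$ is quasi-homogeneous of weight $1$ in suitable coordinates, whose weights lie in $(0,1/2]$.

\emph{Step 2: rescaling.}
Let $m_1=1,m_2,\dots,m_\mu$ be a monomial basis of the Jacobian algebra, with increasing weights $w_j$. The sum of the weights of the coordinates is $\nu_1$, and $\nu_j=\nu_1+w_j$. Since all $\nu_j>1$, the classes $e_j=[m_j\,dx/f^2]$ form a basis of $G_2$. After a change of coordinates which is holomorphic in $b\in\PP$,
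\[
f_b=f_0+\sum u_j(b)\,m_j,\qquad u_j(b_0)=0 .
\]
Choose a monomial $\lambda$ in $t$ such that the limits $u_j^*=\lim u_j\lambda^{w_j-1}$ are finite and not all zero. They vanish if $w_j\ge1$. Multiplying $\lambda$ by a constant, we make them small. Rescale $x$ by $\lambda$ according to the weights. Then $f_t/\lambda$ tends to $f^*=f_0+\sum u_j^*m_j$.

Not all critical values of $f^*$ vanish. Otherwise, by the theorem of Gabrielov, Lazzeri and L\^e \cite{Le}, $f^*$ would have a single critical point, of Milnor number $\mu$. But the $\mu$-constant stratum is $\{u_j=0:w_j<1\}$, by \cite{Va}. Step 1 now shows that $\lambda$ is proportional to $z^\kappa$, and that no critical value of $f^*$ vanishes. So $Y^*=\{f^*=0\}\subset\C^4$ is smooth, and it has the cohomology of the Milnor fibre.

Under the rescaling, $e_j=\lambda^{\nu_j-2}e_j^*(t)$, where the $e_j^*(t)$ tend to the basis $e_j^*=[m_j\,dx/f^{*2}]$ of $H^3(Y^*)$. Likewise $\lambda^{1-\nu_1}\tw|_p$ tends to a nonzero multiple of $[dx/f^*]\ne0$. Comparison with \eqref{linear} gives
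\begin{equation}\label{scale}
\theta|_p\ne0,\qquad\kappa(\nu_1-1)=1 .
\end{equation}

\emph{Step 3: an injectivity statement.}
For a class in $H^3(Y_b)$, let $\pi$ denote the vector consisting of its periods on $H_3(Y_0^\sm)$ and, at each singular point of $Y_0$, its coefficients on the $e_j$ with $\nu_j\le2$. The linear map $l\mapsto\pi(\omega_l)$ is holomorphic in $b$ near $b_0$. We claim that it is injective at $b_0$.

Suppose that $l\ne0$ is in the kernel, and approach $b_0$ along a general line with parameter $\tau$. Rescaling with $\lambda=\tau$ shows that the periods of $e_j$ are $O(\tau^{\nu_j-2})$. So the periods of $\omega_l$ on all vanishing cycles decay like a positive power of $\tau$. So do its periods on $I=H_3(Y_0^\sm)$. The vanishing cycles span $I^\perp$, and $I\cap I^\perp\subset W_{-2}$ by Lemma~\ref{basic}(ii).

In the limit mixed Hodge structure $F^0\cap W_{-2}=0$, so no nonzero element of $F^0$ is orthogonal to $I+I^\perp$. Hence $\omega_l$ vanishes at $\tau=0$ as a section of the canonical extension, and $\|\omega_l\|\to0$. This contradicts Lemma~\ref{norm}.

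\emph{Step 4: there are two monomials of weight one.}
Let $\alpha\in T^{0,0}$ and $\gamma=u(\alpha)$. Both $\widetilde\alpha$ and $s_\R(\alpha)$ lie in $F^0M$, and $\bar u(\alpha)\in F^0H$. So there is a linear form $l(t)$ with
\begin{equation}\label{key}
z\gamma=\bigl(\widetilde\alpha-s_0(\alpha)\bigr)+\omega_{l(t)} .
\end{equation}
Write $\gamma|_p=\sum c_j(t)e_j^*(t)$, with $c_j$ holomorphic at $0$. By \eqref{scale}, the coefficient of $e_j$ in $z\gamma|_p$ is a nonzero constant times
\[
c_j(t)\,z^{\Delta_j},\qquad\Delta_j=\frac{1-w_j}{\nu_1-1}.
\]
Note that $\Delta_j\ge1$ exactly when $\nu_j\le2$. Therefore $\pi(z\gamma)=O(z)$.

The first summand in \eqref{key} has coefficients and periods on $Y_0^\sm$ which are holomorphic on a neighbourhood of $b_0$ in $\PP$. By \eqref{Oz} and Step 3, it follows that $l(t)=l(0)+O(z)$. Using \eqref{key} again, \emph{every} coefficient of $z\gamma|_p$ is a constant plus $O(z)$. So $c_j(0)=0$ unless $\Delta_j\ge1$ or $\Delta_j=0$. That is,
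\[
\gamma|_p\in\langle e_j^*:\nu_j\le2\rangle+\langle e_j^*:w_j=1\rangle .
\]

The forms with $\nu_j\le2$ have a double pole along $Y^*$ and at most a logarithmic pole at infinity in the weighted projective space. So they lie in $F^0H^3(Y^*)$. The weighted blow-up of the total space at $p$ exhibits $Y^*$ as a smooth open part of the special fibre. Hence $H_0\to H^3(Y^*)$ is a morphism of mixed Hodge structures. It is nonzero by \eqref{scale}, and thus injective by Proposition~\ref{hodge}. By strictness, $u(T^{0,0})$ injects into $H^3(Y^*)/F^0$. So at least two of the $w_j$ equal $1$.

\emph{Step 5: conclusion.}
The spectral number $\nu_1+1$ has multiplicity at least two. By symmetry, so does $3-\nu_1$. Lemma~\ref{basic}(iii) gives $3-\nu_1\ge\nu_2\ge5/3$ and $\nu_1\ge4/3$. Hence $\nu_1=4/3$, and the smallest weight of a coordinate is $\nu_2-\nu_1=1/3$. So all four weights equal $1/3$, and $p$ is a triple point.
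\end{proof}

\subsection{The equation of $X$}

\begin{prop}\label{split}
Under the same assumptions, $X$ has an equation $g(x_0,\dots,x_3)+x_4^3+x_5^3$.
\end{prop}

\begin{proof}
The curve $\overline B$ meets the dual hypersurface of $X$, so it parametrizes at least one cone. At a cone with vertex $p$, choose coordinates with $\Phi=x_0^2x_5+G(x',x_5)$, where $x'=(x_1,\dots,x_4)$; see \cite[Rmk.~3.1]{Hua}. Write the hyperplanes of the family as $x_5=z^3c\,x_0+z^2l(x')$, and parametrize them by
\[
\iota^*(x_0,x')=\bigl(x_0/z,\ x',\ z^2(c\,x_0+l)\bigr).
\]
Then
\[
\Phi\circ\iota^*=c\,x_0^3+x_0^2\,l+G\bigl(x',z^2(c\,x_0+l)\bigr).
\]
Here $\kappa=3$. By the argument of Step 2 above, $c$ and $l$ have limits $c^*$ and $l^*$, and the cubic form $f^*=c^*x_0^3+x_0^2l^*+G(x',0)$ is nonsingular.

In fact $c$ and $l$ are holomorphic functions of $z$. Indeed, $z^{-1}\tw|_p$ is holomorphic in $(c,l,z)$. At $z=0$, its derivatives in $(c,l)$ are nonzero multiples of five of the $e_j^*$. By \eqref{linear} it is constant along the family, so the implicit function theorem applies.

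The map from $B$ to the affine moduli space of smooth cubic threefolds therefore extends to $\overline B$, and is constant. After passing to a finite cover, we get a nonsingular cubic form $f$ on $\C^5$ and isomorphisms $\iota_b\colon\C^5\to\cK_b$ with $\Phi\circ\iota_b=f$. They are regular in $b$ away from the cones. At a cone, $\iota_b$ is the composite of $\iota^*$ with an invertible matrix which is holomorphic in $z$. Hence
\[
\iota_b=z^{-1}\,p\otimes\xi+O(1),
\]
where the linear form $\xi$ corresponds to $x_0$.

Since $\theta$ is flat, \eqref{residue} shows that the tangent line to $B$ pulls back under $\iota_b$ to the span of a fixed linear form $\vartheta$ on $\C^5$. At a cone, $\vartheta$ corresponds to $3c^*x_0+2l^*$. Now
\[
\partial f^*/\partial x_0=x_0(3c^*x_0+2l^*),
\]
so $\xi\vartheta$ is a directional derivative of $f$. Two independent derivatives of $f$ cannot both be divisible by $\vartheta$. If they were, three further derivatives would have a common zero in $\{\vartheta=0\}\simeq\PP^3$, and $f$ would be singular. So the forms $\xi$ at the various cones are all proportional.

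On $W=\ker\xi$ the map $\iota_b$ thus has no poles, and is constant. We identify $W$ with its image, a four-dimensional subspace of all the $\cK_b$. Then $\vartheta$ vanishes on $W$, so $l^*=0$. Hence there are vectors $y_b$, spanning infinitely many lines, such that
\[
\Phi(w+xy_b)=g(w)+x^3\qquad(w\in W,\ x\in\C),
\]
with $g$ nonsingular. Their span $W'$ satisfies $\Phi(W,W,W')=0$. So $W\cap W'=0$ and $\dim W'=2$. From $\Phi(W,y_b,y_b)=0$ we then get $\Phi(W,W',W')=0$. Thus $\Phi$ is the sum of $g$ and a nonsingular binary cubic.
\end{proof}

\section{Finiteness of constant cycle Fano surfaces}\label{finite}

Until Section~\ref{end}, the cubic $X$, a family $B$, and the curves and cycles of Lemma~\ref{curves} are defined over a number field $k\subset\C$. We enlarge $k$ when needed. Let $\Sigma\subset B(\Qb)$ be the set of points where $Z_b$ is torsion. Let $h\ge0$ be a height attached to an ample divisor on a compactification of $B$.

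\subsection{Toolbox: Heights}

\begin{prop}\label{height}
After shrinking $B$, the height is bounded on $\Sigma$.
\end{prop}

\begin{proof}
Put $\cV_b=H^5(X\times C_b,\Q(3))=H^4(X)\otimes H^1(C_b,\Q(1))$. After shrinking $B$, represent the class $Z_b$ by two families of cycles $Z_b,Z_b'$ with disjoint supports. They define a biextension $\cE$ with graded pieces $\Q,\cV,\Q(1)$. It is both an admissible variation and a lisse $\ell$-adic sheaf.

We use the standard description of $\cE_b$ for principal cycles \cite[\S2]{Be}, \cite{Bl2}, \cite[\S3]{Ha}. If $nZ_b=\sum\operatorname{div}\varphi_j$, in general position with respect to $Z_b'$, then in every realization $\cE_b$ is the sum of $\cV_b$ and the Kummer extension of
\[
q_b=\prod\varphi_j(Z_b')^{1/n}\in\Qb^*\otimes\Q .
\]
We will estimate $q_b$ at each place and apply the product formula.

Write a monodromy logarithm on $\cE$ in blocks $(\bar N,\xi,\xi',c)$, with $\bar N\in\End\cV$, $\xi\in\cV$, $\xi'\in\cV^\vee$ and corner entry $c$. For $b\in\Sigma$ and inertia at a place $v\nmid\ell$, the splitting of $\cE_b$ gives
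\begin{equation}\label{kummer}
\ord_vq_b=c-\xi'(y)\qquad\text{for any $y$ with }\bar Ny=\xi .
\end{equation}

\emph{Step 1: the boundary.}
Pass to a cover of $B$ on which $\cE$ is trivial modulo $\ell^2$ for two primes $\ell$. At each place we use one which is different from the residue characteristic, so that local monodromy is tame and unipotent. Choose a smooth compactification mapping to $\PP$, whose boundary $\bigcup D_i$ has simple normal crossings. Let $t_i$ be local equations of the $D_i$.

Near a boundary point $b_0$, the curves $C_b$ lie in a neighbourhood of $F(Y_{b_0})$ on which $T$ vanishes, by Lemma~\ref{basic}(i). So the total cycles are cohomologically trivial there, and the local systems $\cE/\Q(1)$ and $W_{-1}\cE$ split. Hence, in one splitting of the weight filtration,
\begin{equation}\label{horizontal}
N_i=(\bar N_i,0,0,c_i)\qquad\text{for all }D_i\ni b_0 .
\end{equation}
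The number $c_i\in\Q$ depends only on $D_i$. Put $D=\sum c_iD_i$.

\emph{Step 2: finite places.}
For almost all $v$, the compactification and the sheaf have good reduction. The monodromy of $\cE_b$ is then $\sum\ord_v(t_i(b))N_i$. So $\ord_vq_b=\sum c_i\ord_vt_i(b)$. We claim that at each remaining place this equality holds up to $O(1)$.

Apply de Jong's theorem \cite{dJ} over the ring of integers of $k_v$. After an alteration, we have a regular model on which the boundary and the special fibre form a simple normal crossings divisor, and over which the curves extend to a semistable family. Formula \eqref{horizontal} is compatible with pull-back. There are finitely many strata, so we may fix the stratum to which $b$ reduces.

Now $N=\sum n_iN_i$, where $n_i=\ord_vt_i(b)$ and $i$ runs over horizontal and vertical components. The vertical $n_i$ are bounded, and the horizontal $N_i$ satisfy \eqref{horizontal}. Embed $\Q_\ell$ in $\C$. By \eqref{kummer}, we must bound $\xi'(y)$. Both $\xi$ and $\xi'$ are bounded.

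We have $\bar N_i=d_iN_X\otimes1+1\otimes A_i$. Here $N_X$ is the monodromy of $X$ at $v$, the integer $d_i$ is the multiplicity of the component in the special fibre, and $A_i$ is the Picard--Lefschetz operator of the curves. Normalize $\ord_v$ so that $\sum n_id_i=1$, and put $A=\sum n_iA_i$. Then $A^2=0$. We treat each Jordan block of $N_X$ separately.

On a block of size $e\ge2$,
\[
\bar N(y^1,\dots,y^e)=(Ay^1,\ y^1+Ay^2,\ \dots,\ y^{e-1}+Ay^e).
\]
Adding an element of the kernel, we may take $y^e=0$. Then $y^{j-1}=\xi^j-A\xi^{j+1}$, with $\xi^{e+1}=0$. The $N_i$ commute, so $\bar N_i\xi_j=\bar N_j\xi_i=0$ for horizontal $i$. Thus only the vertical $n_i$ occur in $A\xi$, and $y$ is bounded.

On a block of size one, $\bar N_i=A_i$. For vertical $i$, consider a point over a local field which reduces to a general point of that component. The weight-monodromy theorem holds for curves, and for $H^2(F(X))$ by \cite{RZ,dJ}. So it holds for $\cV$, which has weight $-1$, and the local Galois cohomology group $H^1(\cV)$ vanishes. Consequently $\xi_i=A_iy_i$ and $\xi_i'=Q_i(y_i',\cdot)$ for fixed vectors $y_i,y_i'$, where $Q_i=\langle\cdot,A_i\cdot\rangle$.

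The $Q_i$ factor through the homology of the dual graph, where they are rational and positive semidefinite. Put $Q=\sum n_iQ_i$. Then $Q(y,\cdot)=\sum_{\rm vert}n_iQ_i(y_i,\cdot)$. Two applications of the Cauchy--Schwarz inequality give
\[
Q(y,\bar y)\le\sum_{\rm vert}n_iQ_i(y_i,\bar y_i),\qquad
|\xi'(y)|^2\le Q(y,\bar y)\sum_{\rm vert}n_iQ_i(y_i',\bar y_i').
\]
This proves the claim.

\emph{Step 3: infinite places.}
Hain's height function $\eta$ of $\cE$ is smooth on $B(\C)$ and equals $\log|q_b|$ on $\Sigma$. We claim that near the boundary
\begin{equation}\label{arch}
\eta=\sum c_i\log|t_i|+O(\sqrt R),\qquad R=1+\sum\bigl|\log|t_i|\bigr| .
\end{equation}
Twisting by a Kummer variation, we may assume that $c_i=0$. Then $\cE_\R=\R\oplus\cV_\R\oplus\R(1)$ as a local system. By admissibility \cite{Ka}, $F^0\cE$ has a section $(1,x,y)$ which is holomorphic in the canonical extension. Let $\beta_1\in\cV_\R$ and $\beta_2\colon\cV_\R\to\R(1)$ describe the real splittings of $\cE/\Q(1)$ and $W_{-1}\cE$. Then $(1,\beta_1,y+\beta_2(\beta_1-x))$ lies in $F^0$, and $\pm\eta$ is the real part of its last entry. So $\pm\eta=\operatorname{Re}(y-\beta_2(x))$.

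Since $\cV$ is a constant Hodge structure tensored with a variation of level one, $\|x\|=O(\sqrt R)$. It remains to bound $\|\beta_2\|$. Up to a constant factor and an invariant flat section, whose norm is bounded, $\beta_2$ is the section $\beta$ of Lemma~\ref{curves}. Near $F(Y_{b_0})$, write the harmonic form of $\alpha\in T_\R$ as $d\psi$. The form $\psi$ defines an invariant flat lift of $\alpha$ to $H^2(F(X),C_b)$. The lift $s_\R(\alpha)$ is defined by the coexact primitive on $C_b$. So $-\beta(\alpha)$ is the harmonic part of $\psi|_{C_b}$. Its norm is at most $\sup|\psi|\cdot\operatorname{area}(C_b)^{1/2}$, which is bounded. This proves \eqref{arch}. The argument applies at every embedding of $k$.

\emph{Step 4: conclusion.}
Up to sign, $dd^c\eta$ is the Betti form of the normal function. It is strictly positive where $d\beta$ is injective; see \cite[\S2]{GZ} for this result of Hain. So $\pm\eta$ is strictly plurisubharmonic on $B$. By \eqref{arch} and the maximum principle, the functions $\pm(\eta-\sum c_i\log|t_i|)$ extend plurisubharmonically across the boundary. They define a semipositive singular metric on $D$ or on $-D$, which is strictly positive on $B$. That divisor is big by \cite[Thm.~1.2]{Bo}. Hence $|h_D|\ge c\,h-O(1)$ on a dense open set, for some $c>0$.

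On the other hand, Steps 2 and 3, the product formula and the concavity of the square root give $h_D(b)=O(\sqrt{1+h(b)})$ on $\Sigma$. The proposition follows.
\end{proof}

\subsection{Toolbox: Galois orbits}
Shrink $B$ as in Proposition~\ref{height}. Let $N(b)$ be the order of the Abel--Jacobi class of $Z_b$.

\begin{prop}\label{galois}
The function $N(b)$ is constant on Galois orbits in $\Sigma$. There are constants $C,\kappa$ with $N(b)\le C\,[k(b):k]^\kappa$ for all $b\in\Sigma$.
\end{prop}

\begin{proof}
Put $K=k(b)$, $d=[K:k]$ and $N=N(b)$. Let $A$ be the Jacobian of $C_b$, of dimension $g$. Its Faltings height is bounded.

Bloch's map \cite{Bl1} is Galois equivariant, and it agrees with the Abel--Jacobi map on homologically trivial torsion cycles. This gives the first assertion. It also gives a $G_K$-invariant element of order $N$ in $H^4(X,\Zh(2))\otimes A_{\rm tors}$. Let $k_X$ be the field cut out by the Galois action on $H^4(X,\Zh(2))$. We obtain a finite $G_K$-stable subgroup $\Gamma\subset A(Kk_X)$ of exponent $N$. We will bound $N$ by using that $H^4(X)$ and $A$ have different weights.

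\emph{Step 1: a congruence.}
By the isogeny theorem \cite{MW,GR}, there is a $K$-isogeny $A/\Gamma\to A$ whose degree $m$ is bounded by a polynomial in $d$. The composite $e\in\End_K(A)$ has degree divisible by $N$, and $m\ker e\subset\Gamma$. So for $\tau\in G_{Kk_X}$, the operator $m(\tau-1)e^{-1}$ preserves each Tate module.

For each prime $\ell$, choose a generalized eigenspace $W_\ell$ of $e$ in $V_\ell A\otimes\Qb_\ell$ whose eigenvalue has valuation at least $v_\ell(N)/2g$. Since $\tau$ commutes with $e$, all eigenvalues of $m(\tau-1)$ on $W_\ell$ have at least this valuation. Hence
\begin{equation}\label{cong}
v_\ell\bigl(m(\det(\tau|W_\ell)-1)\bigr)\ge v_\ell(N)/2g\qquad(\tau\in G_{Kk_X}).
\end{equation}

\emph{Step 2: the determinant.}
Let $E$ be a field factor of the $\Q$-algebra generated by the semisimple part of $e$. The $E$-linear determinant of the corresponding part of the Tate module is an algebraic Hecke character of $K$ with values in $E$; see \cite{Sch}. Its infinity type is given by the action of $E$ on $\operatorname{Lie}A$. So it factors as $\chi\circ N_{K/L}$, where $L\subset K$ is generated over $k$ by the traces of all these actions, and $\chi\colon L^*\to E^*$ is a homomorphism of tori. The degrees of $E$ and $L$ are bounded. On $\Q^*$ we have $\chi(x)=x^{w}$, with $w$ nonzero and bounded.

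For $x\in\Zh^*$, let $[x]\in G_L^{\rm ab}$ be its Artin symbol. Suppose that $\tau\in G_K$ maps to $[x]$. Then $\tau$ is represented by an idele of $K$ whose norm has finite part in $xL^*$. So the determinant of $\tau$ is $\zeta x^{\pm w}$ with $\zeta\in E^*$. The element $\zeta$ is a unit at every finite place. By purity, all its archimedean absolute values are $1$. Thus $\zeta$ is a root of unity, of bounded order.

\emph{Step 3: there is a bounded integer $c$ such that every $[x^c]$ is trivial on $L^{\rm ab}\cap Lk_X$.}
Let $G$ be the Mumford--Tate group of $T$. By Andr\'e \cite{An2}, $T$ is an abelian motive, and the Mumford--Tate conjecture holds for its Kuga--Satake variety. By \cite[Thm.~A]{CM}, the $\ell$-adic Galois image then has index in $G(\Z_\ell)$ bounded independently of $\ell$. By \cite{Se}, after enlarging $k$ the adelic image is the product of the $\ell$-adic ones. So the image $\Pi$ of $G_L$ contains all $c_1$-th powers in $G(\Zh)$, with $c_1$ bounded.

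The closed commutator subgroup of $\Pi$ therefore contains all $c_2$-th powers in $G^{\rm der}(\Zh)$, with $c_2$ bounded. Indeed, for large $\ell$ the group $\Pi$ contains the image of the $\Z_\ell$-points of the simply connected cover, which is perfect and of bounded index. For each remaining $\ell$, the commutator subgroup contains a fixed open subgroup of $G^{\rm der}(\Z_\ell)$.

By \cite{Za}, $G$ is semisimple or is a unitary group over the CM field $\End(T)$. In the second case the determinant is an algebraic Hecke character of weight zero. As in Step 2, it sends $[x]$ to a root of unity in $\End(T)$. This proves the assertion.

\emph{Step 4: conclusion.}
The group $G_{Kk_X}$ has index at most $d$ in $G_{Lk_X}$. So by Step 3, the $x\in\Zh^*$ for which $[x^c]$ lifts to $G_{Kk_X}$ form a subgroup of index at most $d$. Let $N_1$ be the least positive integer with $N\mid(mN_1)^{2g}$. By \eqref{cong} and Step 2, the elements of this subgroup satisfy $x^{c'}\equiv1\pmod{N_1}$, for a bounded $c'>0$. This congruence has $O(N_1^{1/3})$ solutions modulo $N_1$. Hence $N_1=O(d^2)$, and $N\le(mN_1)^{2g}$ is polynomially bounded.
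\end{proof}

\subsection{Construction of an abelian family}

\begin{prop}\label{PZ}
If $\Sigma$ is Zariski dense in $B$, then a subvariety of $B_\C$ has a finite \'etale cover which is an abelian family.
\end{prop}

\begin{proof}
We may assume that $B$ is affine and that $h$ is bounded on $\Sigma$. By Northcott's theorem, the degrees $d=[k(b):k]$ are unbounded on $\Sigma$. By the height bound, at least half of the conjugates of each $b\in\Sigma$ lie in a fixed compact subset of $B(\C)$. Cover this subset by finitely many closed balls on which $\beta$ is an analytic embedding.

By Proposition~\ref{galois}, the image of one ball contains $\gg d$ rational points of height $O(d^\kappa)$, for arbitrarily large $d$. By the Pila--Wilkie theorem \cite{PW}, it contains a semialgebraic curve. So there is a nonconstant real analytic arc in $B$ on which $\beta$ takes values in an algebraic curve $\mathcal C\subset\Hom(T,H)_\C$.

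Let $B'$ be the smooth locus of the Zariski closure of this arc. After passing to a cover, the algebraic monodromy group of $M|_{B'}$ is connected. Let $U\subset\Hom(T,H)$ be its unipotent radical, which is the kernel of its action on $H$. By Andr\'e's normality theorem \cite{An1}, $U$ is a subvariation. Let $\check D_M$ and $\check D_H$ be the orbits of the Hodge filtrations of $M$ and $H$ under the complex monodromy group. Then
\[
\dim\check D_M\ge\dim\check D_H+\dim U_\C/F^0=\dim\check D_H+\tfrac12\dim U .
\]

The mixed Ax--Schanuel theorem of Chiu \cite{Ch} and Gao--Klingler \cite[Thm.~1.1]{GK} applies to the graph of the period map over a holomorphic curve germ which is Zariski dense in $B'$. It says that the Zariski closure of this graph in $B'\times\check D_M$ has dimension at least $\dim\check D_M+1$.

Take the complexification of our arc. Along it, $F^jM=F^jH+(s+\beta)F^jT$ with $\beta\in\mathcal C$. So the closure has dimension at most $\dim B'+\dim\check D_H+1$. Therefore
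\[
\dim B'\ge\tfrac12\dim U .
\]

Modulo $U$, the normal function has reductive monodromy, so it is locally constant by the theorem of the fixed part. Hence $d\beta$ has values in $U_\R$. By Griffiths transversality, $\partial\beta$ has values in $U^{-1,0}$. It is injective, since $\partial\beta(\omega)=d\phi$. Comparing dimensions, we find that $U$ has type $\{(-1,0),(0,-1)\}$ and that $\partial\beta\colon TB'\to U^{-1,0}$ is an isomorphism.

Evaluation at $\omega$ is a flat map $U_\C\to H_\C$. It is injective on $U^{-1,0}$, and it kills $U^{0,-1}$ for reasons of type. So $F^0U$ is flat, and $U$ becomes constant on a finite cover. A multiple of the $U$-component of the normal function is then a holomorphic map to an abelian variety $J$ with $H_1(J,\Q)=U$. It is algebraic by admissibility, and it is \'etale. Rescaling the lattice gives the required map $a$.
\end{proof}

\subsection{Proofs of the main theorems}\label{end}
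Now let $X$ be any smooth complex cubic fourfold. Write it as a $\Qb$-generic fibre of a smooth family over a smooth variety $S/\Qb$. If $X$ is not of the form in Theorem~\ref{B}(ii), shrink $S$ so that no fibre is. By \cite{An2} and \cite[Thm.~5.2]{An3}, there is $s_0\in S(\Qb)$ whose fibre $X_0$ has the same Mumford--Tate group as $X$. In particular, parallel transport identifies their spaces $T$.

\begin{lem}\label{special}
If $F(X)$ contains infinitely many constant cycle Fano surfaces, then $F(X_0)$ contains infinitely many which are defined over $\Qb$. The same holds for smooth ones.
\end{lem}

\begin{proof}
Let $Y_b\subset X$ have a constant cycle Fano surface. The $\Qb$-closure of the corresponding point of $S\times\PP$ is proper over $S$, so it contains a $\Qb$-point $(s_0,b_0)$. The Fano surfaces form a flat family and rational equivalence specializes. So all points of this closure give constant cycle surfaces. On an open part of the closure, $s_\R$ is therefore rational and flat.

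Approach $(s_0,b_0)$ along a general disc in the closure. Let $\Gamma\in H_4(X_t,Y_t;\Z)$ be a cycle annihilating $W_{-2}$. Then $\lambda_\Gamma=\int_\Gamma\circ\,s_\R$ is a rational linear form on $T$. By \eqref{cont},
\begin{equation}\label{specper}
\lambda_\Gamma(\omega_0)=\int_{\spe\Gamma}\tw_0 .
\end{equation}

For fixed $b_0$, the right side lies in a finitely generated subgroup of $\C$. By \eqref{irr} for $X_0$, the forms $\lambda_\Gamma$ have bounded denominators. So the extensions $M(Y_b)$, for all $b$ specializing to $b_0$, have bounded order. On any family, the points of bounded order form an algebraic set \cite{BP,Schn}. After shrinking the family, this set is finite by Lemma~\ref{curves}(ii). Hence only finitely many $b$ specialize to $b_0$, which proves the first assertion.

Suppose that $Y_b$ is smooth and that $Y_{b_0}$ has a singular point $p$. Every relative cycle $\Gamma$ in the Milnor ball has $\spe\Gamma=0$. So $\lambda_\Gamma=0$, by \eqref{specper} and \eqref{irr}. This says that $\tw_t|_p=0$, contrary to Lemma~\ref{local}(ii).
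\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Suppose that $F(X)$ contains infinitely many constant cycle Fano surfaces. By Lemma~\ref{special}, some family of sections of $X_0$ has $\Sigma$ Zariski dense. By Propositions~\ref{PZ} and~\ref{elliptic}, $X_0$ has a one-dimensional abelian family. So $X_0$ satisfies (a) or (b), by Proposition~\ref{hodge}.

Condition (a) depends only on the Mumford--Tate group. If (b) holds and (a) fails, neither elliptic curve has complex multiplication, and the group is a split $\mathrm{SO}_3$ or $\mathrm{SO}_4$. Every Hodge structure of K3 type with such a group lifts to $\mathrm{GL}_2$ or $\mathrm{GL}_2\times\mathrm{GL}_2$, and so satisfies (b). Thus $X$ satisfies (a) or (b), and $r\in\{2,3,4,6,8,10\}$. All these values occur, by Examples~\ref{ex1} and~\ref{ex2}.

Now let $r\ge5$. If infinitely many of the surfaces are smooth, Lemma~\ref{special} lets us take the abelian family to consist of smooth sections. If $r\ne6,8$, then $r=10$, and this is automatic by Proposition~\ref{hodge} and Lemma~\ref{basic}(ii). In either case Proposition~\ref{split} applies to $X_0$. By the choice of $S$, the cubic $X$ has the stated form. The converse is Example~\ref{ex1}.
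\end{proof}

\section{Appendix: Examples}\label{examples}

The following constructions are modelled on the torsion fibres of Kummer surfaces in \cite{Huy}. We use three facts recalled in \cite[Sec.~2, 3]{Hua}:
\begin{itemize}
\item $\CH_1(X)$ is torsion-free;
\item $F(Y)$ is a constant cycle surface if and only if the lines of $Y$ are rationally equivalent in $X$;
\item for smooth $Y$, the group $\CH_1(Y)_{\hom}$ is the intermediate Jacobian $J(Y)$.
\end{itemize}

\begin{ex}\label{ex1}
Let $X=\{g(x)+x_4^3+x_5^3=0\}$ and $Y=\{g(x)+y^3=0\}$. Let $E$ be the elliptic curve $a^3+b^3=1$, with origin $o$ at infinity. Each affine point $e=(a,b)$ embeds $Y$ as a hyperplane section, by $\iota_e(x,y)=(x,ay,by)$.

For $w\in J(Y)$, the map $e\mapsto\iota_{e*}w$ extends to a homomorphism $\CH_0(E)\to\CH_1(X)$. Let a primitive cube root of unity $\zeta$ act by scaling $y$ and $(a,b)$. Then $\iota_{\zeta e}=\iota_e\circ\zeta$, and $1+\zeta+\zeta^2=0$ on $J(Y)$. So the homomorphism kills $[e]+[\zeta e]+[\zeta^2e]=3[o]$. It therefore kills $[e]$ for every torsion point $e$. These points give infinitely many smooth constant cycle Fano surfaces.

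Here $T$ is the transcendental part of $(H^3(Y)\otimes H^1(E))^\zeta$, which has dimension five over $\Q(\zeta)$. As $g$ varies, its period fills an open subset of a four-dimensional ball \cite{ACT}. This subset meets sub-balls defined over $\Q(\zeta)$ of every dimension $j=0,\dots,4$. At a very general point of such a sub-ball, $r=2j+2$.
\end{ex}

For the next two examples, let $\tau$ be an automorphism of $X$ which fixes $\omega$ and preserves a smooth section $Y$. By a theorem of Fu \cite{Fu}, $\tau$ acts trivially on $\CH_0(F(X))$. So $J(Y)\to\CH_1(X)$ vanishes as soon as it vanishes on the identity component $J(Y)^\tau$ of the fixed subgroup.

\begin{ex}\label{ex2}
Let $X=\{g(x_0,x_1,x_2)+g'(x_3,x_4,x_5)=0\}$. Let $E,E'$ be the two plane cubics, and let $\tau$ scale the last three variables by $\zeta$. The lines joining $E$ to $E'$ form a component $E\times E'$ of the fixed locus in $F(X)$. This surface is symplectic, so $T$ is its transcendental Hodge structure. Suitable curves without complex multiplication give $r=3$ and $r=4$, with $\End(T)=\Q$. These cubics are not of the form in Example~\ref{ex1}.

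A flex $o\in E$ is an Eckardt point of $X$, so $\{o\}\times E'$ lies on a rational surface in $F(X)$. Hence $\{p\}\times E'$ is a constant cycle curve whenever $p-o$ is torsion.

Let $Y$ be cut out by a linear form in $x_0,x_1,x_2$ vanishing at three distinct torsion points $p_1,p_2,p_3$ of $E$. Its equation is the sum of $g'$ and a nonsingular binary cubic. By \eqref{residue}, $J(Y)^\tau$ has dimension two, and the automorphisms of the binary cubic act irreducibly on its tangent space. So it is generated by the three curves $\{p_i\}\times E'$. Thus $F(Y)$ is a constant cycle surface, and there are infinitely many such $Y$.
\end{ex}

\begin{ex}\label{ex3}
Consider the six-dimensional family of smooth cubics
\[
g(x_0,x_1,x_2)+x_3^3+x_0x_4^2+2x_1x_4x_5+x_2x_5^2=0 .
\]
Let $\tau$ change the signs of $x_4$ and $x_5$, and let $\zeta$ scale $x_3$. By the local Torelli theorem, the class $\omega$ fills an open subset of a projectivized eigenspace of $\langle\tau,\zeta\rangle$. This eigenspace is defined over $\Q(\zeta)$. So the members with $r=2$ are dense. We show that such a member, taken in a suitable open subset of the family, has infinitely many smooth constant cycle Fano surfaces.

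For $\lambda=(x_4:x_5)\in\PP^1$, let $Y_\lambda$ be the section spanned by $\lambda$ and $\{x_4=x_5=0\}$. For general $\lambda$, the lines of $Y_\lambda$ through $\lambda$ form a plane cubic $E_\lambda$ with $j$-invariant $0$. It generates the elliptic curve $J(Y_\lambda)^\tau$. These curves sweep out a K3 surface in the fixed locus of $\tau$, whose transcendental Hodge structure is $T$. By isotriviality, this surface is birational to $(C\times E_0)/G$ for a curve $C$, a fibre $E_0$ and a finite group $G$.

Since $r=2$, the image of $T\otimes H_1(E_0)$ in $H_1(C)$ is a $G$-stable half twist of dimension two. So $J(C)$ is $G$-isogenous to a product $E_1\times A$, with $E_1$ elliptic. The motive $(h^1(A)\otimes h^1(E_0))^G$ has only algebraic cohomology. By Kimura's finite-dimensionality \cite{Ki}, it carries no zero-cycles of degree zero.

Consequently the map $\operatorname{Pic}^0(E_0)\to\CH_1(X)$ given by the fibre over $c\in C$ depends only on the image of $c$ in $E_1\otimes\Q$. The group $G$ is generated by the stabilizers of points of $C$, and it acts nontrivially on $H^1(E_0)$. So one of these stabilizers acts nontrivially, and the map vanishes at that point $c$. It then vanishes at the infinitely many points which have the same image in $E_1\otimes\Q$.
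\end{ex}

\end{document}
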